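\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Vad}{\mathrm{Val}_{\mathrm{ad}}}
\newcommand{\Vob}{\mathrm{Val}_{\mathrm{ob}}}
\newcommand{\Lad}{L_{\mathrm{ad}}}
\newcommand{\Lob}{L_{\mathrm{ob}}}

\title{Display Ads with Surplus Supply:\\ Arbitrary Penalties, Arbitrary Bid Distributions and Finite Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A publisher divides an adversarial stream of queries between guaranteed contracts, which carry under-delivery penalties, and an Ad Exchange, whose highest bid follows a known distribution. Abolhassani et al.\ found the optimal online algorithm in terms of a supply factor $f$. They assume a common penalty, a distribution of finite support, and demands that tend to infinity. We remove all three assumptions.

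We give an explicit formula for the optimal large-demand revenue with arbitrary penalties and an arbitrary distribution, and a deterministic threshold algorithm that attains it. This settles their conjecture on unequal penalties. Against an adaptive adversary, the same algorithm has the optimal revenue per contract at every finite demand. Against an oblivious adversary, we show that the large-demand value can be attained at a finite demand $n$ only if the exchange bid is constant. A randomized algorithm comes very close to it. For any other finite-support distribution, with mass $q$ on its lowest bid, the optimal loss per contract is $\Theta(n(1-q)^{2fn})$.
\end{abstract}

\section{Introduction}

A web publisher that has signed delivery contracts faces a choice at every page view. It can use the view to reduce what it owes, or it can sell the view in an Ad Exchange (AdEx). Abolhassani, Esfandiari, Nazari, Sivan, Teng and Thomas~\cite{AEN} modeled this choice with adversarial traffic, random exchange bids, and a promise that the traffic could fill the contracts several times over. We work in their model.

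\paragraph{Basic setting and preliminaries.}
Each advertiser $a$ has an integer demand $n_a\ge1$ and charges a penalty $c_a$ per missing impression. Queries arrive one at a time. Query $t$ reveals its adjacent advertisers and an AdEx reward $r_t$, drawn independently from a known distribution $D$ on $[0,\infty)$ with finite mean. The publisher either collects $r_t$ or gives the query to an adjacent advertiser with unmet demand. Its revenue, AdEx income minus penalties, equals
\[
\sum_t r_t-\sum_a c_an_a+\mathrm{Gain},\qquad\text{where}\quad
\mathrm{Gain}=\sum_a\ \sum_{t\text{ given to }a}(c_a-r_t).
\]
Only the gain depends on the algorithm, so we state our results for the gain.

Subtracting a constant from all rewards and penalties leaves the gain unchanged. As in~\cite{AEN}, we therefore take the lowest point of the support of $D$ to be $0$. We assume $c_a>0$, since other contracts are never worth serving. Put
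\[
F(z)=\Pr_{r\sim D}[r\le z],\qquad G(z)=\E(z-r)^+=\int_0^zF(y)\,dy .
\]
Then $F(z)>0$ for all $z>0$.

\paragraph{Supply factor.}
Each advertiser has a known supply factor $f_a\ge1$, with $M_a=f_an_a$ an integer. An instance is \emph{valid} if its queries can be partitioned into sets $I_a$ such that $|I_a|=M_a$ and every query of $I_a$ is adjacent to $a$. The partition is hidden from the algorithm. In~\cite{AEN} all $f_a$ are equal.

An \emph{oblivious} adversary fixes a valid instance in advance. An \emph{adaptive} adversary chooses the edges of each query after seeing the earlier rewards and decisions, and must end with a valid instance. For a given list of contracts, $\Vob$ and $\Vad$ denote the best expected gains that a randomized online algorithm can guarantee against them. Clearly $\Vad\le\Vob$.

The main theorem of~\cite{AEN} says that a threshold algorithm is optimal. It leaves three questions.
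\begin{enumerate}
\item It requires a common penalty. Unequal penalties are treated there only for constant rewards, and the extension to general $D$ is conjectured.
\item It requires finite support. Beyond two support points, its thresholds are defined by a nonlinear program that is solved approximately. Is there a formula?
\item It requires $n_a\to\infty$. The authors ask whether randomization removes this requirement, and show that it does for constant rewards.
\end{enumerate}

\subsection{Our Results}

We drop the subscript $a$ when only one contract is involved. Define $p\in(0,c)$ and $V$ by
\begin{equation}\label{eq:V}
f\int_0^{p}\frac{F(z)}{c-z}\,dz=1,\qquad V=M\,G(p).
\end{equation}
The integral increases strictly and diverges at $c$, so $p$ is well defined. It does not depend on $n$. Define also \emph{bids} $0=b_0<b_1<\dots<b_n<c$ and a value $W$ by
\begin{equation}\label{eq:W}
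M\,G(b_k)-M\,G(b_{k-1})=c-b_k,\qquad W=M\,G(b_n).
\end{equation}
By monotonicity, each equation has a unique solution in $(b_{k-1},c)$.

\begin{algorithm}[ht]
\caption{Deterministic algorithm for arbitrary penalties and demands}\label{alg:det}
\textbf{Preprocessing:} compute the bids $b_{a,k}$ from \eqref{eq:W}.\\
\For{each query, with reward $r$}{
Every adjacent advertiser $a$ that still needs $k\ge1$ impressions bids $b_{a,k}$.\\
If some bid is at least $r$, give the query to a highest bidder. Otherwise send it to AdEx.}
\end{algorithm}

Our upper bounds hold for every list of contracts, up to an additive term that does not grow with the length of the list. Let $M^*=\max_aM_a$, $c^*=\max_ac_a$ and $\Delta=M^*c^*$. The term $\Delta$ is negligible when there are many advertisers, which is also the regime in which~\cite{AEN} prove optimality.

\begin{theorem}[Arbitrary penalties and distributions]\label{thm:large}
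For every $D$ and every list of contracts, Algorithm~\ref{alg:det} has expected gain at least $\sum_a(V_a-c_a/e)$, even against an adaptive adversary. Conversely, $\Vob\le\sum_aV_a+2\Delta$.
\end{theorem}

Since $V_a$ is proportional to $n_a$, the algorithm is optimal for large demands. This proves the conjectured extension. The optimal value is a sum over contracts, and each contract's bids depend only on its own parameters and on $D$. Section~\ref{sec:thresholds} solves the threshold program of~\cite{AEN} in closed form, and Appendix~\ref{app:ratio} gives the resulting competitive ratio.

Against an adaptive adversary no limit on the demands is needed.

\begin{theorem}[All demands, adaptive adversary]\label{thm:ad}
For every $D$ and every list of contracts,
\[
\sum_aW_a\le\Vad\le\sum_aW_a+\Delta .
\]
Algorithm~\ref{alg:det} guarantees the lower bound.
\end{theorem}

The third question asks whether randomization recovers $\sum_aV_a$ against an oblivious adversary. The answer depends on an optimal stopping problem. Let
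\begin{equation}\label{eq:sigma}
\sigma_0=c,\qquad \sigma_k=\E\min(r,\sigma_{k-1})=\sigma_{k-1}-G(\sigma_{k-1}),\qquad
\Lambda(k)=k\,\E\big[((\sigma_k-r)^+)^2\big].
\end{equation}
By backward induction, $c-\sigma_k$ is the largest expected gain from selecting at most one of $k$ queries online.

\begin{theorem}[All demands, oblivious adversary]\label{thm:ob}
For every $D$ and every list of contracts,
\[
\sum_a(V_a-\varepsilon_a)\le\Vob\le\sum_a\Big(V_a-\frac{c_a-p_a}{2c_a^2}\,\Lambda_a(M_a)\Big)+2\Delta .
\]
Here, separately for each contract, $\varepsilon$ may be any of the following:
\begin{enumerate}[label=(\roman*)]
\item $\int_0^pMF(z)(1-F(z))^M\,dz$;
\item $\frac{99}{c-p}\,\Lambda(\lfloor M/4\rfloor)$, if $M\ge8$;
\item $2cM(1-q)^{2M}$, if $q=F(0)<1$ and $4cM(1-q)^{M-1}\le c-p$.
\end{enumerate}
Algorithm~\ref{alg:rand} guarantees the lower bound.
\end{theorem}

To read off the cost of finite demands, fix $D$, $c$ and $f$, and take $m$ identical contracts of demand $n$. The optimal losses per contract are
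\[
\Lad(n)=V-\inf_m\Vad/m,\qquad \Lob(n)=V-\inf_m\Vob/m .
\]

\begin{corollary}\label{cor:rates}
The following hold, with constants that depend on $D$, $c$ and $f$.
\begin{enumerate}[label=(\alph*)]
\item For every $D$ we have $\Lad(n)=V-W=\Theta(1)$, whereas $\Lob(n)\to0$.
\item If $D$ is a point mass, then $\Lob(n)=0$ for all $n$. Otherwise $\Lob(n)>0$ for all $n$.
\item If $D$ has finite support and $q=F(0)<1$, then $\Lob(n)=\Theta\big(n(1-q)^{2fn}\big)$.
\item If $F(z)=\Theta(z^\gamma)$ as $z\downarrow0$ for some $\gamma>0$, then $\Lob(n)=\Theta(n^{-2/\gamma})$.
\end{enumerate}
\end{corollary}

So the answer to the third question is negative for every nonconstant reward. Part (c) gives the tight order of the loss for the whole class of distributions studied in~\cite{AEN}. We do not determine the exact value of $\Lob(n)$. For a completely general $D$, our bounds differ by constants and by a factor of about $4$ in the argument of $\Lambda$.

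\paragraph{Overview of analysis techniques.}
We split each gain between an advertiser and a query, as in the primal--dual analyses of~\cite{BJN,DJK}. For the bids \eqref{eq:W}, one inequality then yields both the guarantee and the matching adaptive adversary. The randomized algorithm is a variant of \textsc{Ranking}~\cite{KVV} and \textsc{Perturbed Greedy}~\cite{AGKM} in which each unit of demand draws its bid from its own interval. A unit may reject many queries before it accepts one. We attach the random rewards to the units, which makes the allocation monotone and lets us account for the loss at each price separately. The oblivious hard instance is a triangular graph followed by queries that are adjacent to one advertiser each. These last queries produce the stopping problem \eqref{eq:sigma}.

\paragraph{Extensions.}
Theorem~\ref{thm:ad} also holds for convex penalties. Suppose the $k$th missing impression costs $c_{a,k}$, where $0<c_{a,1}\le\dots\le c_{a,n_a}$. Replace $c$ by $c_{a,k}$ in \eqref{eq:W} and let $c^*$ be the largest of these costs. The proofs in Sections~\ref{sec:det} and~\ref{sec:detopt} are unchanged.

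\paragraph{Comparison to closely related work.}
The closest work is~\cite{AEN}. For zero rewards, \eqref{eq:V} reduces to their value $cnf(1-e^{-1/f})$. If also $f=1$, then \eqref{eq:W} gives $W=cn(1-(1+1/n)^{-n})$, the bound of Kalyanasundaram and Pruhs~\cite{KP}. Our adaptive adversary follows their idea of discarding the least served advertisers. Bids that fall as a contract fills go back to Mehta et al.~\cite{MSVV}, and Devanur and Jain~\cite{DJ} derived optimal bids for concave returns without an exchange. Balseiro et al.~\cite{BFMM} and Dvo\v{r}\'ak and Henzinger~\cite{DH} study the two sales channels with fully stochastic and fully adversarial input, respectively.

When each reward is either $0$ or above all penalties, our problem is online $b$-matching with stochastic rewards and equal probabilities, under a supply promise. Mehta and Panigrahi~\cite{MP} introduced the unit-capacity problem and proved that $1-1/e$ is unattainable against the linear programming benchmark. Their result gives the strict inequality of Corollary~\ref{cor:rates}(b) in one special case. Attaching the randomness to the offline side adapts their view of successes as random budgets. For large capacities, $1-1/e$ is attainable and optimal~\cite{GNR,AS}. Barrientos et al.~\cite{BFS} study supply imbalance for algorithms that do not observe successes. Udwani~\cite{Udw} reviews the current unit-capacity guarantees, which our algorithms do not improve.

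\section{Optimal Algorithm against an Adaptive Adversary}\label{sec:ad}

\subsection{An Optimal Algorithm}\label{sec:det}

We can track the bids \eqref{eq:W} during the run of any algorithm. An advertiser that needs $k\ge0$ more impressions has \emph{current bid} $b_{a,k}$. Let $b_a^{\rm end}$ be its bid at the end. Let $B_t$ be the highest current bid among the neighbors of query $t$ on its arrival.

\begin{lemma}\label{lem:identity}
For every online algorithm and every adaptive adversary,
\[
\E[\mathrm{Gain}]\le\sum_aW_a+\E\Big[\sum_tG(B_t)-\sum_aM_aG(b_a^{\rm end})\Big].
\]
Equality holds for Algorithm~\ref{alg:det}.
\end{lemma}

\begin{proof}
When query $t$ goes to an advertiser $a$ that needs $k$ impressions, write its gain as $(c_a-b_{a,k})+(b_{a,k}-r_t)$. By \eqref{eq:W}, the first parts for advertiser $a$ telescope to $W_a-M_aG(b_a^{\rm end})$.

Take the second part to be $0$ for a query sent to AdEx. It is always at most $(B_t-r_t)^+$, with equality for Algorithm~\ref{alg:det}. Since $B_t$ is determined before $r_t$ is drawn, $\E(B_t-r_t)^+=\E\,G(B_t)$.
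\end{proof}

Current bids never increase, so $B_t\ge b_a^{\rm end}$ for every $t\in I_a$. The bracket in Lemma~\ref{lem:identity} is therefore nonnegative on every valid instance. Hence Algorithm~\ref{alg:det} has expected gain at least $\sum_aW_a$.

\subsection{Optimality of Algorithm~\ref{alg:det}}\label{sec:detopt}

\begin{example}\label{ex:ad}
Start with all advertisers in a pool. While the pool is nonempty, let $a$ be a member with the highest current bid. If at least $M_a$ of the queries presented so far are unreserved, reserve $M_a$ of them as $I_a$ and delete $a$ from the pool. Otherwise present a new query adjacent to the whole pool.
\end{example}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ad}]
Just after a query is presented, the number of unreserved queries is at most $M_a$ for some $a$ in the pool. So the process stops after exactly $\sum_aM_a$ queries. Each advertiser is adjacent to all queries presented before its deletion, so the instance is valid.

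The highest bid in the pool never increases, and an advertiser's bid is final when it is deleted. Fix $z\ge0$ and consider the last query with $B_t>z$, if there is one. At that moment at most $M^*$ queries are unreserved. All other queries presented so far are reserved for advertisers with $b_a^{\rm end}>z$. Thus
\[
|\{t:B_t>z\}|\le M^*+\sum_aM_a\mathbf 1[b_a^{\rm end}>z].
\]
Multiply by $F(z)$ and integrate over $[0,c^*]$. This bounds the bracket in Lemma~\ref{lem:identity} by $M^*G(c^*)\le\Delta$.
\end{proof}

\subsection{Computing the Thresholds}\label{sec:thresholds}

For $0\le z<c$, put
\[
\rho(z)=\frac{MF(z)}{c-z},\qquad x(z)=\int_0^z\rho(y)\,dy .
\]
Then $x(p)=n$. The next claim says that $b_k$ is close to $x^{-1}(k)$.

\begin{claim}\label{clm:close}
We have $0\le k-x(b_k)\le\ln\frac{c}{c-b_k}$ for $0\le k\le n$. Consequently $b_n\le p$ and $V-c/e\le W\le V$.
\end{claim}

\begin{proof}
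By \eqref{eq:W}, $M\int_{b_{k-1}}^{b_k}F=c-b_k$. Hence
\[
1\ge x(b_k)-x(b_{k-1})\ge\frac{c-b_k}{c-b_{k-1}}\ge1-\ln\frac{c-b_{k-1}}{c-b_k}.
\]
Summing gives the first assertion, and so $b_n\le p$. Finally,
\[
0\le V-W=\int_{b_n}^p(c-z)\rho(z)\,dz\le(c-b_n)\ln\frac{c}{c-b_n}\le\frac ce.\qedhere
\]
\end{proof}

This proves the guarantee in Theorem~\ref{thm:large}. Its upper bound is contained in Theorem~\ref{thm:ob}.

Now take the setting of~\cite{AEN}, with common $c$ and $f$, support $0=v_1<\dots<v_d<c$, $q_i=F(v_i)$ and $q_0=0$. Their algorithm uses thresholds $0=s_0\le\dots\le s_d=1$. An advertiser whose delivered fraction is in $[s_{u-1},s_u)$ accepts rewards up to $v_{d+1-u}$. Up to a positive factor and an additive constant, their objective for the thresholds~\cite[Section 3.3]{AEN} is
\begin{equation}\label{eq:program}
\sum_{u=1}^d(q_u-q_{u-1})(c-v_u)(1-e^{-y_u}),\qquad y_u=\sum_{j=1}^{d+1-u}\frac{s_j-s_{j-1}}{fq_{d+1-j}} .
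\end{equation}

\begin{claim}
The objective \eqref{eq:program} is maximized by
\[
s_u=\max\Big(0,\ 1-f\sum_{i=1}^{d-u}q_i\ln\frac{c-v_i}{c-v_{i+1}}\Big),\qquad 1\le u\le d .
\]
\end{claim}

\begin{proof}
All feasible thresholds give $y\ge0$ and $\sum_u(q_u-q_{u-1})y_u=1/f$. The stated thresholds equal $1-x(\min(v_{d+1-u},p))/n$. They are feasible and give $y_u=\ln\frac{c-\min(v_u,p)}{c-p}$. This value maximizes $(c-v_u)(1-e^{-y})-(c-p)y$ over $y\ge0$. Summing with weights $q_u-q_{u-1}$ proves optimality.
\end{proof}

\section{Finite Demands against an Oblivious Adversary}\label{sec:ob}

Example~\ref{ex:ad} relies on knowing which advertiser has the highest bid. Against an oblivious adversary, random bids do better.

\subsection{A Randomized Algorithm}

The algorithm has \emph{fallback prices} $\theta_{a,1},\theta_{a,2},\ldots\in[0,c_a]$ as parameters. They let a unit of demand accept a reward above its own bid. For bounds (i) and (iii) they are all zero.

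\begin{algorithm}[ht]
\caption{Randomized algorithm}\label{alg:rand}
\textbf{Preprocessing:} for each $a$, cut $(0,p_a)$ into intervals $J_1,\dots,J_{n_a}$, numbered from the top, each of mass $1$ under $\rho_a$. Give $a$ one \emph{token} per interval. Token $j$ independently draws a \emph{level} from $J_j$ with density $\rho_a$.\\
\For{each query, with reward $r$}{
If no neighbor has an unspent token, send the query to AdEx and go to the next query.\\
\emph{Offer} the query to the unspent token of highest level among its neighbors. Let $a$ be its owner and $z$ its level, and let this be its $i$th offer.\\
If $\min(r,c_a)\le\max(z,\theta_{a,i})$, the token is \emph{spent}.\\
If the token was spent and $r\le c_a$, give the query to $a$. Otherwise send it to AdEx.}
\end{algorithm}

Write $\tilde r=\min(r,c_a)$. A spent token produces gain $c_a-\tilde r$.

\paragraph{An equivalent process.}
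The token that receives an offer is chosen without looking at the reward. We may therefore give each token its own independent sequence of rewards from $D$, and use the $i$th entry for its $i$th offer. This does not change the law of the gain. A token's level and sequence determine the index $\tau\in\{1,2,\dots,\infty\}$ of the offer on which it would be spent.

Levels are almost surely distinct. By induction over the tokens in decreasing order of level, the offers can then be described as follows. Each token in turn \emph{takes} the earliest $\tau$ adjacent queries that are still untaken, or all of them if fewer remain.

This process is monotone. Suppose a token starts from a taken set $S$ in one run and from $S'\supseteq S$ in another. Any query it takes in the first run either lies in $S'$ or is taken by it in the second run. So inclusion is preserved. In particular, deleting a token can only shrink the set of queries taken by tokens above any given level.

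\paragraph{Accounting.}
A token keeps the gain it produces. For each offer, a token of level $z$ pays $G(z)$ to the query. The \emph{account} of $a$ is the net balance of its tokens plus the payments received by the queries of $I_a$. The accounts sum to the gain.

Fix $a$. Let $g(z,y)$ be the expected balance of one of its tokens when its level is $z$ and $y$ adjacent queries are untaken at its turn. Each rejected reward exceeds $z$, and the event $\tau\ge i$ is independent of the $i$th reward. So the expected payment is
\[
G(z)\,\E\min(\tau,y)=\E\sum_{i\le\min(\tau,y)}(z-\tilde r_i)^+=\E\big[(z-\tilde r_\tau)^+\mathbf 1[\tau\le y]\big].
\]
This is the amortization used for search costs in~\cite{KWW}. It gives
\begin{equation}\label{eq:g}
g(z,y)=\E\big[(c-\max(z,\tilde r_\tau))\,\mathbf 1[\tau\le y]\big],
\end{equation}
which is nondecreasing in $y$.

Call a query \emph{free at $z$} if no token of level above $z$ takes it. Let $Z(z)$ count the queries of $I_a$ that are free at $z$. In the run with token $j$ of $a$ deleted, let $Z_j(z)$ be the same count, and let $Y_j(z)$ count all queries adjacent to $a$ that are free at $z$. Monotonicity gives
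\begin{equation}\label{eq:mono}
Z(z)\le Z_j(z)\le Y_j(z).
\end{equation}
Let $\E_j$ average over the level and reward sequence of token $j$ only, and put
\[
S_j=\int_{J_j}\Big(\rho(z)\,g(z,Y_j(z))-F(z)\,\E_jZ(z)\Big)\,dz .
\]

\begin{lemma}\label{lem:account}
The expected account of $a$ is at least $V+\E\sum_jS_j$. In particular, it is at least
\[
V-\int_0^p\rho(z)\max_{y\in\{0,\dots,M\}}\Big((c-z)\frac yM-g(z,y)\Big)\,dz .
\]
\end{lemma}

\begin{proof}
The function $Y_j$ is independent of token $j$. So this token's expected balance is $\E\int_{J_j}\rho(z)g(z,Y_j(z))\,dz$. A query taken at level $z'$ receives $\int_0^{z'}F$. Hence the queries of $I_a$ receive at least
\[
\int_0^pF(z)(M-Z(z))\,dz=V-\int_0^pF(z)Z(z)\,dz .
\]
Adding gives the first bound. For the second, use \eqref{eq:mono}, the monotonicity of $g$, and $F(z)=\rho(z)(c-z)/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ob}(i)]
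With zero fallback prices, $g(z,y)=(c-z)(1-(1-F(z))^y)$. The sequence $y/M-1+(1-F(z))^y$ is convex in $y$, with values $0$ and $(1-F(z))^M$ at the endpoints. Apply Lemma~\ref{lem:account}.
\end{proof}

Bound (ii) follows from the same lemma with fallback prices taken from the stopping problem. Its proof is in Appendix~\ref{app:general}.

\subsection{The Sharp Rate for Finite Support}

Bound (i) decays like $(1-q)^M$, up to a factor $M$. To double the exponent, we use a payment that \eqref{eq:mono} ignores: a token may itself take a query of $I_a$.

\begin{proof}[Proof of Theorem~\ref{thm:ob}(iii)]
Use zero fallback prices. Put $\eta=(1-q)^M$ and $d_j(z)=(1-F(z))^{Y_j(z)}$. Then
\[
S_j=\int_{J_j}F(z)\big(M-\E_jZ(z)-Md_j(z)\big)\,dz .
\]
We show that $\sum_jS_j\ge-2cM\eta^2$ for almost every realization.

\emph{Step 1: a loss requires all of $I_a$ to be free.}
The function $M-y-M(1-q)^y$ is concave. It vanishes at $y=0$ and, by hypothesis, is nonnegative at $y=M-1$. By \eqref{eq:mono} and $F\ge q$, the integrand is therefore nonnegative whenever $Z_j(z)\le M-1$.

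Let $H_j=\{z\in J_j:Z_j(z)=M\}$. This is an upper subinterval of $J_j$, possibly empty, and $d_j\le\eta$ on it. Define
\[
\alpha_j=\int_{H_j}MF(z)d_j(z)\,dz,\qquad
\beta_j=\frac1\eta\iint_{z<z',\ z,z'\in H_j}F(z)\,\rho(z')\,d_j(z')\,dz'\,dz .
\]
Suppose token $j$ has level $z'\in H_j$. At most $Y_j(z')-M$ untaken adjacent queries precede the first query of $I_a$. So the token takes that query with probability at least
\[
(1-F(z'))^{Y_j(z')-M}\ge d_j(z')/\eta .
\]
In that event, $M-Z(z)\ge1$ for all $z<z'$. It follows that $S_j\ge\beta_j-\alpha_j$.

\emph{Step 2: one interval.}
On $H_j$ we have $F\ge MFd_j/(M\eta)$ and $\rho\ge MF/c$. Hence $\beta_j\ge\alpha_j^2/(2cM\eta^2)$. Minimizing over $\alpha_j$ gives
\begin{equation}\label{eq:one}
\beta_j/2-\alpha_j\ge-cM\eta^2 .
\end{equation}

\emph{Step 3: only two intervals contribute.}
Let $z\in J_j$ and $z'\in J_{j+1}$. A query taken above $z$ without token $j$ is also taken above $z$ in the true run. Deleting token $j+1$ changes nothing above $z$, so that query is taken above $z'$ without token $j+1$. Therefore $Z_{j+1}(z')\le Z_j(z)$ and $Y_{j+1}(z')\le Y_j(z)$. Since $F(z')\le F(z)$, also $d_{j+1}(z')\ge d_j(z)$.

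If all $H_j$ are empty, we are done. Otherwise let $h$ be the largest index with $H_h\neq\emptyset$. Then $H_j=J_j$ for all $j<h$. For $j\le h-2$, put $\delta=\sup_{J_j}d_j$. Each interval has $\rho$-mass $1$, and $(c-p)\rho\le MF\le c\rho$. Thus
\[
\alpha_j\le c\delta,\qquad \beta_{j+1}\ge\frac\delta\eta\cdot\frac{c-p}{2M}\ge2c\delta ,
\]
where the last inequality uses the hypothesis. So half of $\beta_{j+1}$ pays for $\alpha_j$. At most two indices remain, namely $h-1$ and $h$. For each of them half of $\beta_j$ is unused, and \eqref{eq:one} applies. Lemma~\ref{lem:account} completes the proof.
\end{proof}

\subsection{Tightness}

For each contract, write $\sigma=\sigma_M$ and define $\bar p$ and $U$ by
\begin{equation}\label{eq:U}
M\int_0^{\bar p}\frac{F(z)}{c-\max(z,\sigma)}\,dz=n,\qquad U=M\,G(\bar p).
\end{equation}
Comparison with \eqref{eq:V} gives $\bar p\le p$. Also $c-\sigma=\sum_{k<M}G(\sigma_k)\ge MG(\sigma)$. So the left side of \eqref{eq:U} is at most $1$ when the upper limit is $\sigma$, and hence $\bar p\ge\sigma$.

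\begin{example}\label{ex:ob}
Fix an advertiser $a^*$ with $M_{a^*}=M^*$. Every other advertiser independently draws an exit level $\zeta_a\in[\sigma_a,\bar p_a]$, where $\sigma_a$ is its value of $\sigma$, with
\[
\Pr[\zeta_a\le z]=\frac{c_a-\bar p_a}{c_a-z}\qquad(\sigma_a\le z\le\bar p_a).
\]
Call $a$ a \emph{survivor} if $\zeta_a=\sigma_a$. List the non-survivors as $a_1,a_2,\dots$ in decreasing order of exit level.

First come the \emph{shared} blocks $0,1,2,\dots$. Block $0$ has $M^*$ queries and level $c^*$. Block $i\ge1$ has $M_{a_i}$ queries and level $\zeta_{a_i}$. A block of level $z$ is adjacent to $a^*$ and to every $a$ with $\zeta_a<z$. After these blocks, each survivor $a$ gets $M_a$ \emph{private} queries, adjacent only to $a$.
\end{example}

The instance is almost surely valid. Advertiser $a_i$ is adjacent to blocks $0,\dots,i-1$, which contain at least $\sum_{j\le i}M_{a_j}$ queries. So we can assign the shared queries in order to $a_1,a_2,\dots$, and give the last $M^*$ to $a^*$.

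\begin{lemma}\label{lem:hard}
On Example~\ref{ex:ob}, every online algorithm has expected gain at most $\sum_aU_a+2\Delta$.
\end{lemma}

\begin{proof}
Advertiser $a^*$ contributes at most $n_{a^*}c_{a^*}\le\Delta$. The rest of the proof concerns the other advertisers.

Suppose a survivor needs $k$ impressions when its private queries begin. Each of those impressions is selected by a stopping rule, so together they have expected gain at most $k(c-\sigma)$. We may therefore replace the private phase by a credit of $n(c-\sigma)$ to each survivor and a charge of $c-\sigma$ for each shared query that it received. An advertiser survives with probability $(c-\bar p)/(c-\sigma)$, so its expected credit is $n(c-\bar p)$.

Consider block $i$, of level $z$. Condition on its existence, on $a_1,\dots,a_i$ and their exit levels, on the rewards, and on the algorithm's coins. This fixes all decisions through block $i$. The remaining exit levels are independent, and each is conditioned only on being below $z$. So an adjacent advertiser survives with conditional probability
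\[
\frac{c-\min(z,\bar p)}{c-\sigma}\ge\frac{c-z}{c-\sigma}.
\]
Giving it a query of reward $r$ yields, after the expected charge, at most $(c-r)-(c-z)=z-r$. Each query in a block of level $z$ thus contributes at most $G(z)$ in expectation.

Block $0$ contributes at most $M^*G(c^*)\le\Delta$. The block created by the exit of an advertiser contributes at most
\begin{align*}
M\,\E\big[G(\zeta)\mathbf 1[\zeta>\sigma]\big]
&=M\int_0^{\bar p}F(z)\Big(1-\frac{c-\bar p}{c-\max(z,\sigma)}\Big)dz\\
&=U-n(c-\bar p).
\end{align*}
Adding its expected credit gives $U$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ob}]
Subtracting $x(\bar p)$ from both $x(p)=n$ and \eqref{eq:U} gives
\[
\int_{\bar p}^p\rho(z)\,dz=M\int_0^\sigma F(z)\Big(\frac1{c-\sigma}-\frac1{c-z}\Big)dz
\ge\frac M{c^2}\int_0^\sigma F(z)(\sigma-z)\,dz=\frac{\Lambda(M)}{2c^2}.
\]
Hence $V-U=\int_{\bar p}^p(c-z)\rho(z)\,dz\ge\frac{c-p}{2c^2}\Lambda(M)$. Now apply Lemma~\ref{lem:hard}.
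\end{proof}

\appendix

\section{Deferred Proofs}

\subsection{Proof of Theorem~\ref{thm:ob}(ii)}\label{app:general}

Let $k=\lfloor M/4\rfloor\ge2$ and $\lambda=\sqrt{\Lambda(k)}$. Let $w\in[0,c]$ be the least number with $\Pr[\tilde r\le w]\ge1/k$. Use the fallback prices
\[
\theta_i=w\quad(1\le i\le2k),\qquad \theta_i=\sigma_{3k-i}\quad(2k<i\le3k).
\]
Since $\theta_{3k}=c$, we always have $\tau\le3k$.

\paragraph{Reduction to overpayment.}
We first check that $\Pr[\tau\le y]\ge y/M$ for all $y\le M$. Each of the first $2k$ offers spends the token with probability at least $1/k$. For $y\le2k$, concavity gives
\[
\Pr[\tau\le y]\ge1-(1-1/k)^y\ge(1-e^{-2})\frac y{2k}\ge\frac yM .
\]
For $2k<y<3k$, use $1-e^{-2}>3/4\ge y/M$. For $y\ge3k$ the probability is $1$.

For a token of level $z$, let $\ell(z)=\E(\tilde r_\tau-z)^+$. By \eqref{eq:g}, $g(z,y)\ge(c-z)y/M-\ell(z)$. Since $M/k\le11/2$, Lemma~\ref{lem:account} bounds the loss by
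\begin{equation}\label{eq:over}
\int_0^p\rho(z)\ell(z)\,dz\le\frac{11}{2(c-p)}\int_0^pkF(z)\ell(z)\,dz .
\end{equation}
It remains to show that the last integral is at most $18\lambda^2$.

\paragraph{Three estimates.}
Let $R$ be the first of $\tilde r_{2k+1},\dots,\tilde r_{3k}$ that is at most its fallback price. By \eqref{eq:sigma}, $\E R=\sigma_k$. Since $R$ is one of $k$ independent draws,
\[
\E(z-R)^+\le kG(z)\quad(z\le c),\qquad \Pr[R>z]\ge(1-F(z))^k\quad(z<c).
\]
Let $X$ be distributed as $\tilde r$ conditioned on its lowest $1/k$ of probability mass, splitting an atom at $w$ if necessary. Then $X\le w$, and $\Pr[X\le z]=kF(z)$ for $z<w$. So $\E(z-X)^+=kG(z)$ for $z\le w$. The definition of $\Lambda$ gives $\|(\sigma_k-X)^+\|_2\le\lambda$.

The first two estimates are
\begin{gather}
\E(R-w)^+=\sigma_k-w+\E(w-R)^+\le\sigma_k-w+\E(w-X)=\E(\sigma_k-X)\le\lambda,\label{eq:e1}\\
\int_w^c(1-F(z))^k\,dz\le\E(R-w)^+\le\lambda.\label{eq:e2}
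\end{gather}
For the third, suppose $\sigma_k<w$. Below $w$ we have $(1-F)^k\ge(1-1/k)^k\ge1/4$, so
\[
\frac{w-\sigma_k}4\le\E(R-\sigma_k)^+=\E(\sigma_k-R)^+\le kG(\sigma_k)=\E(\sigma_k-X)^+\le\lambda .
\]
Thus $w-\sigma_k\le4\lambda$ in all cases. Hence $0\le w-X\le4\lambda+(\sigma_k-X)^+$, and
\begin{equation}\label{eq:e3}
\|w-X\|_2\le5\lambda .
\end{equation}

\paragraph{Integration.}
If $\tilde r_\tau>\max(z,w)$, then $\tau>2k$ and $\tilde r_\tau=R$. For $z<w$, \eqref{eq:e1} therefore gives $\ell(z)\le w-z+\lambda$. For $z\ge w$, the event $\tau>2k$ has probability $(1-F(z))^{2k}$ and is independent of $R$. So in this case $\ell(z)\le\lambda(1-F(z))^{2k}$. Using $kF(1-F)^k\le1/e$, \eqref{eq:e2} and \eqref{eq:e3}, we get
\[
\int_0^pkF\ell\le\frac12\E(w-X)^2+\lambda\,\E(w-X)+\frac\lambda e\int_w^c(1-F)^k
\le\Big(\frac{25}2+5+\frac1e\Big)\lambda^2\le18\lambda^2 .
\]
By \eqref{eq:over}, the loss is at most $99\Lambda(k)/(c-p)$. \qed

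\subsection{Proof of Corollary~\ref{cor:rates}}

Divide Theorems~\ref{thm:ad} and~\ref{thm:ob} by $m$ and take the infimum over $m$. This gives
\[
\Lad(n)=V-W,\qquad \frac{c-p}{2c^2}\Lambda(M)\le\Lob(n)\le\varepsilon .
\]

(a) Claim~\ref{clm:close} gives $V-W\le c/e$. For the lower bound, \eqref{eq:W} implies $b_k-b_{k-1}\ge(c-p)/M$, and
\[
1-\big(x(b_k)-x(b_{k-1})\big)=M\int_{b_{k-1}}^{b_k}\frac{F(z)(b_k-z)}{(c-b_k)(c-z)}\,dz\ge\frac{F(b_{k-1})(c-p)^2}{2c^2M}.
\]
The function $x/n$ does not depend on $n$. By Claim~\ref{clm:close}, for large $n$ the bids $b_{k-1}$ with $k>n/2$ are therefore bounded away from $0$. Summing gives $n-x(b_n)=\Omega(1)$, and so $V-W\ge(c-p)(n-x(b_n))=\Omega(1)$.

The integrand in bound (i) is at most $1$ and tends to $0$ pointwise. Hence $\Lob(n)\to0$.

(b) For a point mass, $F\equiv1$ and bound (i) is zero. Otherwise \eqref{eq:sigma} gives $\sigma_M>0$. Since $0$ is in the support of $D$, this implies $\Lambda(M)>0$.

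(c) Bound (iii) applies for all large $n$. Let $v_2$ be the smallest positive support point. Induction in \eqref{eq:sigma} gives $\sigma_M\ge\min(c,v_2)(1-q)^M$. Hence $\Lambda(M)\ge Mq\sigma_M^2=\Omega(M(1-q)^{2M})$.

(d) Here $G(z)=\Theta(z^{1+\gamma})$ and $\sigma_k\downarrow0$. By \eqref{eq:sigma}, $\sigma_k^{-\gamma}-\sigma_{k-1}^{-\gamma}=\Theta(1)$, so $\sigma_k=\Theta(k^{-1/\gamma})$. Therefore $\Lambda(k)=2k\int_0^{\sigma_k}G=\Theta(k^{-2/\gamma})$, and bound (ii) matches the lower bound. \qed

\section{Discussion about Competitive Ratio}\label{app:ratio}

Our theorems concern worst-case expected revenue. As in~\cite{AEN}, they determine the competitive ratio whenever the offline optimum is asymptotically the same on all valid instances. This is the case if $f>1$ is common to all contracts and $D$ is a fixed nonconstant distribution supported in $[0,\min_ac_a]$.

To see this, let $N=\sum_an_a$. No reward exceeds any penalty, so the offline revenue is at most the sum of the $(f-1)N$ largest rewards. On the other hand, the offline solution can give each $a$ the $n_a$ cheapest queries of $I_a$ and sell the rest. By the law of large numbers, as $\min_an_a\to\infty$ both quantities have expectation
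\[
(1+o(1))\,fN\int_{1/f}^1F^{-1}(y)\,dy .
\]
Suppose also that the penalties stay bounded and $\max_an_a/N\to0$. Theorem~\ref{thm:large} then shows that the optimal competitive ratio is
\[
\frac{f\,\E[r]-\sum_a\frac{n_a}{N}\big(c_a-fG(p_a)\big)}{f\int_{1/f}^1F^{-1}(y)\,dy}+o(1),
\]
and that Algorithm~\ref{alg:det} attains it. If rewards can exceed some of the penalties, the offline optimum may depend on the graph. Our revenue bounds still hold in that case, but we make no claim about the optimal ratio.

\end{document}
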